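\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\Omega_b}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fart}{F^{\mathrm{art}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

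\begin{center}
{\bf\LARGE Transmission eigenvalues with artificial background:\\[6pt]
unconditional identification and optimal accuracy}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.}
We study how to identify from farfield data the transmission eigenvalues (TEs) of a penetrable inclusion relative to an artificial background of index zero. Audibert, Chesnel and Haddar characterized them when the modified farfield operator has dense range. We show that without this assumption their indicator can miss every TE, whereas the minimal value of their functional always detects a TE and its multiplicity, from noisy data at that single wavenumber. If the inclusion lies in a ball of radius $r$ and the background contains the concentric ball of radius $R>r$, data with noise level $\delta$ on a band of wavenumbers locate the TEs with an error $O((r/R)^{|\ln\delta|/\ln|\ln\delta|})$. In general no method can replace $r/R$ by a smaller number. Finally, we prove that the TEs of backgrounds close to the one of index zero determine the refractive index.\\[6pt]
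\noindent\textbf{Keywords.} Inverse scattering, transmission eigenvalues, sampling methods, optimal stability.\\[6pt]
\noindent\textbf{Mathematics Subject Classification.} 35R30, 35P25, 35R25, 35J40.\\[10pt]
\noindent\textbf{Valeurs propres de transmission pour un milieu artificiel : identification inconditionnelle et précision optimale}\\[3pt]
\noindent\textbf{Résumé.}
Nous caractérisons les valeurs propres de transmission relatives à un milieu d'indice nul, avec leurs multiplicités, à partir de champs lointains bruités et sans hypothèse d'image dense. Nous obtenons une vitesse de convergence optimale, puis un résultat d'unicité pour l'indice.

\section{Introduction}

Transmission Eigenvalues (TEs) depend on the refractive index $n$ of an inclusion and can be read from its farfield operator $F$ \cite{CaCH10,KiLe13}. Their relation to $n$ becomes simpler if one subtracts from $F$ the farfield operator $\tilde F$ of an artificial background \cite{CCMM16,AuCaHa17}. Audibert, Chesnel and Haddar \cite{AuCH18} proposed a background made of a Zero-Index Material (ZIM), for which the TEs are the eigenvalues of a self-adjoint buckling problem. Their main theorem identifies these TEs through the blow up of the penalty term in the Generalized Linear Sampling Method (GLSM) of \cite{AuHa14}.

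That theorem requires $\Fart=F-\tilde F$ to have dense range, a property which can fail precisely at the wavenumbers one is looking for. It also concerns exact data, and it gives neither the multiplicities nor the accuracy with which the TEs can be found.

In this article we address these points. The dense range assumption cannot simply be deleted: for a radial configuration, the indicator of \cite{AuCH18} stays bounded at every TE (Proposition \ref{PropRadial}). We use instead the minimal value of the same functional. This gives a characterization which holds at every wavenumber, counts multiplicities, and tolerates any noise not exceeding the regularization parameter (Theorem \ref{ThmMain}). When the background contains a ball which encloses the inclusion with some margin, we then describe the peaks of the indicator and obtain an explicit convergence rate (Theorem \ref{ThmRate}). This rate is optimal among all methods, including the constant in the exponent (Theorem \ref{ThmOpt}). Finally, it is asked in \cite[Section 5]{AuCH18} whether the spectra obtained by varying the background determine $n$. We prove that they do for penetrable backgrounds (Theorem \ref{ThmUniq}).

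The closest later work is \cite{AuCH19}, where the same authors characterize these TEs without the dense range assumption by the inside-outside duality of \cite{EcPi95,KiLe13}. Their criterion is a limit with respect to the wavenumber and uses exact data. For classical interior eigenvalues, Jiang and Lechleiter \cite{JiLe16} proved that a regularized inside-outside duality converges as the noise vanishes. Sampling methods for shapes with noisy operators are studied in \cite{AuHa14,ArLe15,Harr23}. We are not aware of an earlier optimal rate for the identification of TEs. Several of our tools are borrowed. Bounding the minimal value of the functional is a step in the analysis of the GLSM \cite{AuHa14}. Expansions in spherical harmonics are the usual way to pass from farfields to near fields \cite{Stef90,HaHo01}. Perturbations oscillating in the angle come from Mandache \cite{Mand01}, and free boundary regularity was applied to non scattering waves in \cite{CaVo23,SaSh21}.

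\section{Setting}\label{SecSetting}

Let $\Omb\subset\R^d$, $d=2,3$, be a known bounded Lipschitz domain. Both $\Omb$ and $\R^d\setminus\overline{\Omb}$ are connected (the latter is implicit in \cite{AuCH18}, through the Rellich lemma). The index $n\in\mL^\infty(\R^d)$ is real, satisfies $\mathrm{ess\,inf}\,n>0$ and equals one outside an unknown set $\Om\subset\Omb$. For $k>0$ and $\bt_i\in\Sph$, the total field solves
\begin{equation}\label{PbScat}
\begin{array}{|l}
\Delta u+k^2n\,u=0\ \mbox{ in }\R^d,\qquad u=e^{ik\bt_i\cdot\bx}+u_s,\\[3pt]
u_s\mbox{ satisfies the Sommerfeld radiation condition.}
\end{array}
\end{equation}
We have $u_s(t\bt_s)=e^{ikt}t^{-(d-1)/2}(u_s^\infty(\bt_s,\bt_i)+O(1/t))$ as $t\to+\infty$, and $F=F_n(k)$ is the operator on $\mL^2(\Sph)$ with kernel $u_s^\infty$. Replacing $n$ by the function equal to $0$ in $\Omb$ and to $1$ elsewhere defines $\tilde F$. This operator does not depend on $n$ and we regard it as known exactly. We set $\Fart:=F-\tilde F$. We call $k^2>0$ a TE if
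\begin{equation}\label{PbITP}
\begin{array}{|rcll}
\Delta w+k^2n(w+v)&=&0&\mbox{ in }\Omb\\
\Delta v&=&0&\mbox{ in }\Omb
\end{array}
\end{equation}
has a non zero solution $(w,v)\in\mH^2_0(\Omb)\times\mL^2(\Omb)$, and we denote by $m(k)\ge0$ the dimension of the space of solutions.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner products and norms of $\mL^2(\Omb)$ and $\mL^2(\Sph)$, and $a\asymp b$ for $ca\le b\le Ca$ with positive constants. Eliminating $v$ in (\ref{PbITP}) gives $\Delta(n^{-1}\Delta w)=-k^2\Delta w$. Thus the TEs, repeated according to multiplicity, are the min-max values $0<\lambda_0(n)\le\lambda_1(n)\le\dots$ of $(n^{-1}\Delta w,\Delta w)/\|\nabla w\|^2$ on $\mH^2_0(\Omb)$. We fix a basis of real eigenfunctions $w_p$, orthonormal for $(n^{-1}\Delta\cdot,\Delta\cdot)$. The associated harmonic functions are
\begin{equation}\label{Defvp}
v_p=-w_p-(\lambda_pn)^{-1}\Delta w_p.
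\end{equation}

Set $\mX_n:=\{u\in\mL^2(\Omb);\ \Delta u+k^2nu=0\mbox{ in }\Omb\}$, define $\mX_0$ and $\mX:=\mX_1$ in the same way, and let $P$ be the orthogonal projection onto $\mX$. The Herglotz operator $\cH:\mL^2(\Sph)\to\mL^2(\Omb)$, $(\cH g)(\bx)=\int_{\Sph}g(\bt)e^{ik\bt\cdot\bx}ds(\bt)$, is compact and injective, and its range is dense in $\mX$ (see \cite{AuCH19}). Hence $\cH^*=\cH^*P$ and $\cH^*$ is injective on $\mX$. Let $\cG$ be the outgoing volume potential on $\mL^2(\Omb)$, so that $\cG$ is compact and $(\Delta+k^2)\cG=(\Delta+k^2)\cG^*=-\Id$. The Lippmann--Schwinger theory \cite[Chapter 8]{CoKr13} shows that
\[
S_n:=(\Id-k^2\cG(n-1))^{-1},\qquad S_0:=(\Id+k^2\cG)^{-1}
\]
exist and that, with $c_2=e^{i\pi/4}/\sqrt{8\pi k}$ and $c_3=1/(4\pi)$,
\begin{equation}\label{FactoF}
F=c_dk^2\,\cH^*(n-1)S_n\cH,\qquad \tilde F=-c_dk^2\,\cH^*S_0\cH.
\end{equation}
Since $(n-1)S_n+S_0=S_0nS_n$, we obtain
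\begin{equation}\label{Facto}
\Fart=\cH^*T\cH\qquad\mbox{with}\qquad T:=c_dk^2PS_0nS_n:\mX\to\mX.
\end{equation}

\begin{lemma}\label{LemT}
The operator $T-c_dk^2Pn$ is compact on $\mX$, and $S_0^*$ is an isomorphism from $\mX$ onto $\mX_0$. Moreover,
\begin{gather}
\|\Delta w\|\le C\|\Delta w+k^2nw\|\qquad\mbox{for }w\in\mH^2_0(\Omb),\label{Estw}\\
\|T^*\psi\|\asymp\min_{w\in\mH^2_0(\Omb)}\|\Delta w+k^2n(w+v)\|\qquad\mbox{for }\psi\in\mX,\ v=S_0^*\psi.\label{EstT}
\end{gather}
The constants depend only on $\Omb$ and on bounds for $k^{\pm1}$, $\|n\|_{\mL^\infty}$ and $\|S_n\|$. In particular, $T$ is Fredholm of index zero and $\dim\ker T^*=m(k)$.
\end{lemma}
\begin{proof}
The operators $S_n-\Id$ and $S_0-\Id$ are compact, and $Pn$ is coercive on $\mX$. The identities $(\Delta+k^2)S_n^{-1}=\Delta+k^2n$ and $(\Delta+k^2)(S_0^*)^{-1}=\Delta$ give $S_n\mX=\mX_n$ and $S_0^*\mX=\mX_0$. For $w\in\mH^2_0(\Omb)$ we have $w=-\cG(\Delta+k^2)w$, hence $w=-S_n\cG(\Delta+k^2n)w$. This implies (\ref{Estw}). Therefore $(\Delta+k^2n)\mH^2_0(\Omb)$ is closed, and it is the orthogonal complement of $\mX_n$. As $(T\xi,\psi)=c_d(S_n\xi,k^2nv)$ for $\xi\in\mX$, the norm $\|T^*\psi\|$ is equivalent to the norm of the projection of $k^2nv$ onto $\mX_n$. This is (\ref{EstT}). Finally, by (\ref{Estw}) a solution of (\ref{PbITP}) is determined by $v$, so that $\dim\ker T^*=m(k)$.
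\end{proof}

\section{Identification of transmission eigenvalues with ZIM background}

In this section $k>0$ is fixed. Let $\cB$ be either the penalty operator $\tilde F_\sharp:=|\tilde F+\tilde F^*|+|\tilde F-\tilde F^*|$ of \cite{AuCH18}, or $\cH^*\cH$. Given a measured operator $F^\delta$ with $\|F^\delta-F\|\le\delta$, define for $\alpha>0$
\[
J_\alpha^\delta(g,\phi):=\alpha\big((\cB g,g)+\delta\|g\|^2\big)+\|(F^\delta-\tilde F)g-\phi\|^2.
\]
Up to a constant, the farfield of a point source at $\bz$ is $\phi_{\bz}(\bt):=e^{-ik\bt\cdot\bz}$ (the sign is reversed in \cite{AuCH18}). In \cite[Theorem 3.1]{AuCH18}, one takes $\delta=0$, $\cB=\tilde F_\sharp$ and $g^\alpha_{\bz}$ such that
\begin{equation}\label{Defg}
J^0_\alpha(g^\alpha_{\bz},\phi_{\bz})\le\alpha+\inf_gJ^0_\alpha(g,\phi_{\bz}).
\end{equation}
The statement is that, if $\Fart$ has dense range, $k^2$ is a TE exactly when the points $\bz$ for which $(\tilde F_\sharp g^\alpha_{\bz},g^\alpha_{\bz})$ stays bounded form a nowhere dense subset of $\Omb$. We work instead with
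\[
\cI_\alpha(\phi):=\alpha^{-1}\inf_{g\in\mL^2(\Sph)}J^\delta_\alpha(g,\phi).
\]
The infimum is the squared distance from $(0,\phi)$ to a linear subspace of $\mL^2(\Sph)^2$, so $\cI_\alpha$ is a bounded non negative quadratic form. Fix a non empty open set $\Om_0\subset\Omb$ and extend the functions of $\mL^2(\Om_0)$ by zero. The form
\begin{equation}\label{DefForm}
f\mapsto\cI_\alpha(\cH^*f)=\cI_\alpha\Big(\int_{\Om_0}f(\bz)\phi_{\bz}\,d\bz\Big)
\end{equation}
defines a compact operator on $\mL^2(\Om_0)$, which is computable from the data. We denote its eigenvalues by $\mu_1(\alpha)\ge\mu_2(\alpha)\ge\dots\ge0$.

\begin{theorem}\label{ThmMain}
Let $k>0$. For each $\alpha>0$, take any $\delta\in[0;\alpha]$ and any $F^\delta$ with $\|F^\delta-F\|\le\delta$. Then the following holds as $\alpha\to0$.\\[2pt]
$i)$ If $k^2$ is not a TE, $\cI_\alpha(\phi_{\bz})$ stays bounded, locally uniformly in $\bz\in\Omb$.\\[2pt]
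$ii)$ If $k^2$ is a TE, $\cI_\alpha(\phi_{\bz})\to+\infty$ for all $\bz\in\Omb$ outside a nowhere dense set of measure zero, which does not depend on the noise.\\[2pt]
$iii)$ We have $\mu_j(\alpha)\to+\infty$ for $j\le m(k)$, while $\mu_j(\alpha)$ stays bounded for $j>m(k)$.
\end{theorem}

\noindent The form $(\tilde F_\sharp g,g)$ need not be equivalent to $\|\cH g\|^2$ when $k^2$ is one of the $\lambda_p(1)$. The following weaker property holds for all $k$ and is sufficient.

\begin{lemma}\label{LemB}
We have $\cB=\cH^*T_\cB\cH$, where $T_\cB\ge0$ on $\mX$ and $T_\cB-c\,\Id$ is compact for some $c>0$.
\end{lemma}
\begin{proof}
Only $\cB=\tilde F_\sharp$ requires a proof. By (\ref{FactoF}), $\tilde F+\tilde F^*$ and $-i(\tilde F-\tilde F^*)$ have the form $A=\cH^*(-a\,\Id+K)\cH$, with $K$ compact and self-adjoint on $\mX$, and with $a=2k^2\,\mathrm{Re}\,c_d$ and $a=2k^2\,\mathrm{Im}\,c_d$ respectively. If $a>0$, then $A$ is non positive on a subspace of finite codimension, so its positive part $A_+$ has finite rank. The range of $A_+$ lies in $\cH^*\mX$, hence $A_+=\cH^*K'\cH$ with $K'$ of finite rank, and $|A|=2A_+-A=\cH^*(a\,\Id-K+2K')\cH$. The case $a=0$ occurs only for the second operator when $d=3$. Then $|A|=A$, because the unitarity of $\Id+\frac{ik}{2\pi}\tilde F$ gives $A=\frac{k}{2\pi}\tilde F^*\tilde F$. Finally $T_\cB\ge0$ because $\cB\ge0$ and the range of $\cH$ is dense in $\mX$.
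\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
\textbf{Step 1.} \emph{If $\alpha_i\to0$, $f_i\to f$ in $\mL^2(\Omb)$ and $\cI_{\alpha_i}(\cH^*f_i)$ is bounded, then $f\perp\ker T^*$.}

Choose $g_i$ with $J^{\delta_i}_{\alpha_i}(g_i,\cH^*f_i)\le C\alpha_i$ and set $\xi_i=\cH g_i$. Then $\delta_i\|g_i\|\le\sqrt{C\delta_i}\to0$, so that $\cH^*T\xi_i\to\cH^*f$. Write $\xi_i=\xi_i'+\xi_i''$ with $\xi_i''\in\ker T_\cB$ and $\xi_i'\perp\ker T_\cB$. Since $(T_\cB\xi_i,\xi_i)\le C$, Lemma \ref{LemB} shows that $(\xi_i')$ is bounded, and we may assume that it converges weakly. Then $\cH^*T\xi_i''$ converges in the finite dimensional space $\cH^*T(\ker T_\cB)$. Thus $\cH^*f=\cH^*T\xi$ for some $\xi\in\mX$. This gives $Pf=T\xi$ and proves the claim.\\[4pt]
\textbf{Step 2.} \emph{There is $C$ such that, for small $\alpha$, we have $\cI_\alpha(\cH^*f)\le C\|f\|^2$ on a subspace of $\mL^2(\Omb)$ of codimension at most $m(k)$.}

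Choose $Z$ of rank $m(k)$ such that $T+Z$ is invertible on $\mX$. Let $P_\alpha$ be the spectral projection of $\cH\cH^*$ for $(\alpha;+\infty)$. It has finite rank and tends strongly to $P$. For small $\alpha$,
\begin{equation}\label{Galerkin}
\|P_\alpha(T+Z)\xi\|\ge c\|\xi\|\qquad\mbox{for all }\xi\in P_\alpha\mX.
\end{equation}
This is the classical stability of Galerkin methods. Indeed, otherwise there are $\alpha_i\to0$ and unit vectors $\xi_i\in P_{\alpha_i}\mX$ with $P_{\alpha_i}(T+Z)\xi_i\to0$. Their weak limit points lie in $\ker(T+Z)=\{0\}$. Since $((T+Z)\xi_i,\xi_i)\to0$, Lemma \ref{LemT} gives $(n\xi_i,\xi_i)\to0$, which is absurd.

Given $f$, let $\xi\in P_\alpha\mX$ solve $P_\alpha(T+Z)\xi=P_\alpha f$. By (\ref{Galerkin}), $\|\xi\|\le C\|f\|$. The condition $Z\xi=0$ defines a subspace of codimension at most $m(k)$, on which $P_\alpha(T\xi-f)=0$. By definition of $P_\alpha$, we can write $\xi=\cH g$, and on this subspace
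\[
\|g\|\le\alpha^{-1/2}\|\xi\|,\qquad\|\Fart g-\cH^*f\|=\|\cH^*(\Id-P_\alpha)(T\xi-f)\|\le C\alpha^{1/2}\|f\|.
\]
As $\delta\le\alpha$, we also have $\delta\|g\|^2\le\|\xi\|^2$ and $\|(F^\delta-F)g\|\le\alpha^{1/2}\|\xi\|$. With $(\cB g,g)\le C\|\xi\|^2$, we get $J^\delta_\alpha(g,\cH^*f)\le C\alpha\|f\|^2$.\\[4pt]
\textbf{Step 3.} By interior regularity, there is $e_{\bz}\in\mX$, with norm locally bounded in $\bz\in\Omb$, such that $(\psi,e_{\bz})=\psi(\bz)$ for all $\psi\in\mX$. Then $\phi_{\bz}=\cH^*e_{\bz}$, and $i)$ follows from Step 2. If $\psi\in\ker T^*\setminus\{0\}$, Step 1 shows that $\cI_\alpha(\phi_{\bz})\to+\infty$ whenever $\psi(\bz)\ne0$. Since $\psi$ is real analytic, this proves $ii)$.

Step 2 and the min-max principle bound $\mu_{m(k)+1}(\alpha)$. The space $V=\{1_{\Om_0}\psi;\ \psi\in\ker T^*\}$ has dimension $m(k)$ by analyticity, and none of its non zero elements is orthogonal to $\ker T^*$. If $m(k)\ge1$, Step 1 shows that the minimum of (\ref{DefForm}) on the compact unit sphere of $V$ tends to $+\infty$. Hence so does $\mu_{m(k)}(\alpha)$.
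\end{proof}

\noindent The change of indicator is necessary, as the next result shows.

\begin{proposition}\label{PropRadial}
Assume that $\Omb$ is a ball centered at the origin and that $n$ is radial. Then for every $k>0$, every $\bz\in\Omb$ and every choice in (\ref{Defg}), the quantity $(\tilde F_\sharp g^\alpha_{\bz},g^\alpha_{\bz})$ stays bounded as $\alpha\to0$.
\end{proposition}
\begin{proof}
Let $\mathcal Y_l$ be the space of spherical harmonics of degree $l$. The operator $T$ commutes with the orthogonal group, so it acts as a scalar $t_l$ on each $\cH\mathcal Y_l$. Write $e_{\bz}=T\xi+\psi$ with $\psi\in\ker T^*$. Then $\cH^*\psi$ belongs to the sum of the $\mathcal Y_l$ with $t_l=0$, which is orthogonal to the range of $\cH^*T$. Consequently
\[
J^0_\alpha(g,\phi_{\bz})=\alpha(\tilde F_\sharp g,g)+\|\cH^*T(\cH g-\xi)\|^2+\|\cH^*\psi\|^2.
\]
Letting $\cH g\to\xi$, we see that the infimum is at most $\alpha(T_\cB\xi,\xi)+\|\cH^*\psi\|^2$. Then (\ref{Defg}) gives $(\tilde F_\sharp g^\alpha_{\bz},g^\alpha_{\bz})\le1+(T_\cB\xi,\xi)$.
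\end{proof}

\section{Accuracy of the identification with noisy data}\label{SecRate}

Since $\Omb$ is chosen by the observer, one may take it larger than the inclusion. Let $B_s$ be the ball of radius $s$ centered at the origin. Fix $0<r<R$ and $0<n_{\min}<1<n_{\max}$, assume that $B_R\subset\Omb$, and set
\[
\mathscr N:=\{n\in\mL^\infty(\R^d);\ n_{\min}\le n\le n_{\max},\ n=1\mbox{ outside }B_r\}.
\]
The data are now operators $F^\delta(k)$ with $\|F^\delta(k)-F_n(k)\|\le\delta$ for $k\in[k_-;k_+]\subset(0;+\infty)$. For small $\delta>0$, define
\[
\ell(\delta):=\frac{|\ln\delta|}{\ln|\ln\delta|},\qquad\eps_\delta:=(r/R)^{\ell(\delta)}.
\]
Denoting by $\Pi_l$ the orthogonal projection onto $\mathcal Y_l$, we filter the data by setting
\[
\hat F:=\sum_{l+l'\le L}\Pi_lF^\delta\Pi_{l'},\qquad L:=\big\lceil\ell(\delta)+\sqrt{\ell(\delta)}\,\big\rceil.
\]
Consider the form (\ref{DefForm}) with $\Om_0=\Omb$ and with $J^\delta_\alpha$ replaced by $\alpha\|\cH g\|^2+\|(\hat F-\tilde F)g-\phi\|^2$. Its $j$-th eigenvalue is monotone in $\alpha$, and we call $\hat\mu_j(k)\in[0;+\infty]$ its limit as $\alpha\to0$. Finally, let $d_j(k)$ be the $j$-th smallest of the numbers $\min(1,|\lambda_p(n)-k^2|)$, $p\ge0$.

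\begin{theorem}\label{ThmRate}
There are $c,C,\delta_0>0$ such that, for all $n\in\mathscr N$, $\delta\in(0;\delta_0)$, $k\in[k_-;k_+]$ and $j\ge1$,
\begin{equation}\label{Profile}
c\,d_j(k)-\eps_\delta\le\hat\mu_j(k)^{-1/2}\le C\,d_j(k)+\eps_\delta.
\end{equation}
\end{theorem}

\noindent Thus $\hat\mu_1(k)\ge\eps_\delta^{-2}$ whenever $k^2$ is a TE, and conversely this inequality implies that $k^2$ is within $2\eps_\delta/c$ of a TE. Near a given TE and for small $\delta$, the largest number of the $\hat\mu_j(k)$ which reach this threshold together is the multiplicity.

\begin{proof}
For a bounded operator $A$ on $\mX$, set $s_j(A):=\inf_{\dim V=j}\max_{\psi\in V,\,\|\psi\|=1}\|A^*\psi\|$. Note that $|s_j(A)-s_j(A')|\le\|A-A'\|$.\\[4pt]
\textbf{Step 1.} \emph{The operators $S_n$, $S_0$ and their inverses are uniformly bounded.}

Only $S_n$ requires an argument. Suppose that $\|u_i\|=1$ and $u_i-k_i^2\cG(k_i)(n_i-1)u_i\to0$. We may assume that $k_i\to k$ and that $n_i\to n\in\mathscr N$ weakly-$*$. As $\cG(k_i)$ converges in norm to the compact operator $\cG(k)$, a subsequence of $(u_i)$ converges strongly. Its limit is a non zero solution of $u=k^2\cG(k)(n-1)u$, which is impossible.\\[4pt]
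\textbf{Step 2.} \emph{We have $s_j(T)\asymp d_j(k)$, with uniform constants.}

Since $\lambda_p\ge\lambda_0(1)/n_{\max}$, we have $|1-k^2/\lambda_p|\asymp\min(1,|\lambda_p-k^2|)$. For $v\in\mX_0$, let $w=\sum a_pw_p$ be the minimizer in (\ref{EstT}), which depends linearly on $v$, and set $f=\Delta w+k^2n(w+v)$. As $(v,\Delta w_p)=0$, we find
\[
(n^{-1}f,\Delta w_p)=(1-k^2/\lambda_p)\,a_p.
\]
Every subspace of $\mX_0$ of dimension $j$ contains some $v\ne0$ such that $a_p=0$ for the $j-1$ eigenvalues closest to $k^2$. For this $v$, Bessel's inequality gives $d_j\|\Delta w\|\le C\|f\|$. Since $\|v\|\le C(\|f\|+\|\Delta w\|)$, we get $d_j\|v\|\le C\|f\|$. By Lemma \ref{LemT}, $s_j(T)\ge cd_j$.

Conversely, take $w=\sum a_pw_p$ and $v=\sum a_pv_p$, where the sums run over the $j$ eigenvalues closest to $k^2$, and define $f$ as before. By (\ref{Defvp}), $f=\sum(1-k^2/\lambda_p)a_p\Delta w_p$, so $\|f\|\le Cd_j\|\Delta w\|$. By (\ref{Estw}), $\|\Delta w\|\le C(\|f\|+\|v\|)$. If $d_j$ is below a fixed constant, we deduce $\|\Delta w\|\le C\|v\|$. These $v$ then form a space of dimension $j$ on which $\|f\|\le Cd_j\|v\|$, so that $s_j(T)\le Cd_j$. For the other values of $d_j$, use $s_j(T)\le\|T\|\le C$.\\[4pt]
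\textbf{Step 3.} \emph{For small $\delta$, we have $\hat F-\tilde F=\cH^*\hat T\cH$ with $\|\hat T-T\|\le\eps_\delta$.}

For $s\in\{r,R\}$, the Funk--Hecke formula gives $\|\cH g\|^2_{\mL^2(B_s)}=\sum_l\sigma_l(s)^2\|\Pi_lg\|^2$, where $\sigma_l(s)^2=(2\pi)^dk^{2-d}\int_0^sJ_{l+d/2-1}(kt)^2\,t\,dt$. From the power series of the Bessel functions,
\begin{equation}\label{Sigma}
\sigma_l(s)\asymp\frac{(ks/2)^l}{\sqrt{l+1}\;\Gamma(l+d/2)}
\end{equation}
uniformly in $l\ge0$ and $k\in[k_-;k_+]$. By (\ref{FactoF}) and Step 1,
\begin{equation}\label{Blocks}
\|\Pi_lF\Pi_{l'}\|\le C\sigma_l(r)\sigma_{l'}(r).
\end{equation}
Moreover $\|\Pi_lg\|\le\|\cH g\|/\sigma_l(R)$. Therefore $|((\hat F-F)g,h)|\le\eps\|\cH g\|\|\cH h\|$ for all $g$, $h$, with
\[
\eps=C\sum_{l+l'>L}(r/R)^{l+l'}+\sum_{l+l'\le L}\frac{\delta}{\sigma_l(R)\sigma_{l'}(R)}\le CL(r/R)^L+\delta\,C^LL!.
\]
Here we used $l!\,l'!\le L!$. The first term is $o(\eps_\delta)$ by the choice of $L$. So is the second, because $L\ln L=|\ln\delta|-(1+o(1))\,\ell(\delta)\ln\ln|\ln\delta|$. The claim follows from the density of the range of $\cH$ in $\mX$.\\[4pt]
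\textbf{Step 4.} \emph{We have $\hat\mu_j^{-1/2}=s_j(\hat T)$.}

By density again, the form which defines $\hat\mu_j$ is
\[
Q_\alpha(f)=\min_{\xi\in\mX}\big(\|\xi\|^2+\alpha^{-1}\|\cH^*(\hat T\xi-Pf)\|^2\big).
\]
If $0<s<s_j(\hat T)$, the spectral subspace of $\hat T\hat T^*$ for $[0;s^2]$ has dimension less than $j$. For $f$ orthogonal to it, $Pf=\hat T\xi$ with $\|\xi\|\le\|f\|/s$. Hence $\hat\mu_j\le s^{-2}$.

Now let $s>s_j(\hat T)$ and assume that $\hat\mu_j$ is finite. Take $V\subset\mX$ of dimension $j$ on which $\|\hat T^*f\|\le s\|f\|$. For each $\alpha$ there is a unit vector $f_\alpha\in V$ with $Q_\alpha(f_\alpha)\le\hat\mu_j$. Along a sequence $\alpha\to0$, $f_\alpha$ converges to some $f$, and the minimizers converge weakly to some $\xi$ with $\hat T\xi=f$ and $\|\xi\|^2\le\hat\mu_j$. Then $1=(\xi,\hat T^*f)\le s\,\hat\mu_j^{1/2}$. This proves the claim, and Steps 2--4 give (\ref{Profile}).
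\end{proof}

\section{Optimality of the convergence rate}

We keep the notation of Section \ref{SecRate}. The best accuracy that the data allow is measured by
\[
\omega_p(\delta):=\sup\big\{|\lambda_p(n_1)-\lambda_p(n_2)|;\ n_1,n_2\in\mathscr N,\ \|F_{n_1}(k)-F_{n_2}(k)\|\le\delta\mbox{ for all }k\in[k_-;k_+]\big\}.
\]
Indeed, two such indices can produce the same measurements, so every method has a worst case error of at least $\omega_p(\delta)/2$.

\begin{theorem}\label{ThmOpt}
Let $p\ge0$. Assume that $k_-^2\le\lambda_0(1)/n_{\max}$ and $\lambda_p(1)/n_{\min}\le k_+^2$, so that $\lambda_0(n),\dots,\lambda_p(n)\in[k_-^2;k_+^2]$ for all $n\in\mathscr N$.\\[2pt]
$i)$ For every $\Omb\supset B_R$, we have $\omega_p(\delta)\le C\,(r/R)^{\ell(\delta)}$ for small $\delta$.\\[2pt]
$ii)$ There is a smooth convex domain $\Omb\supset B_R$, depending only on $R$ and $d$, such that
\[
\limsup_{\delta\to0}\ \omega_0(\delta)^{1/\ell(\delta)}=r/R\qquad\mbox{for every }r\in(0;R).
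\]
In particular, for this domain no H\"older estimate $\omega_0(\delta)\le C\delta^\theta$ with $\theta>0$ holds.
\end{theorem}

\begin{proof}[Proof of $i)$]
Apply (\ref{Profile}) to $n_1$ and to $n_2$ with the same data $F^\delta=F_{n_1}$. With obvious notation, we get $d_j^{(1)}(k)\le C_1(d_j^{(2)}(k)+\eps_\delta)$, and the same with the indices exchanged. Let $\Sigma$ be the set of TEs of $n_1$ or $n_2$ not exceeding $k_+^2+1$. By the min-max principle it has at most $N$ points, with $N$ independent of $n_1$, $n_2$. Set $A=2C_1+2$. For some $t=A^i\eps_\delta$ with $0\le i\le N^2$, no distance between points of $\Sigma$ lies in $(t;At]$. Then being at distance at most $t$ is an equivalence relation on $\Sigma$, whose classes lie in disjoint intervals.

Suppose that a class contains a point $k^2\in[k_-^2;k_+^2]$ and $j$ TEs of $n_2$, counted with multiplicity. Then $d_j^{(1)}(k)\le At<1$ for small $\delta$, so the class contains at least $j$ TEs of $n_1$. By symmetry it contains equally many TEs of both indices. Counting from the lowest class, we find that $\lambda_p(n_1)$ and $\lambda_p(n_2)$ are in the same class.
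\end{proof}

\noindent For $ii)$, we rotate an index having a symmetry of high order. This hardly changes the farfield, but it moves the first TE unless the eigenfunction extends analytically beyond $B_R$. We use the following two facts.\\[4pt]
\textbf{(a)} Let $(\varphi_L)$ be a sequence bounded in every $\mathscr C^m$ on a closed ball or interval. If $\limsup\|\varphi_L\|_{\mL^1}^{1/L}\le\kappa$, then $\limsup\|\varphi_L\|_{\mathscr C^1}^{1/L}\le\kappa$. This follows from the Gagliardo--Nirenberg inequality $\|\varphi\|_{\mathscr C^1}\le C_m\|\varphi\|_{\mL^1}^{\theta_m}\|\varphi\|_{\mathscr C^m}^{1-\theta_m}$, in which $\theta_m\to1$ as $m\to+\infty$.\\[4pt]
\textbf{(b)} (Kinderlehrer and Nirenberg \cite{KiNi77}.) Near a point of a $\mathscr C^1$ boundary, let $w$ be a real function, $\mathscr C^2$ up to the boundary, with zero Cauchy data. If $\Delta w$ extends to a real analytic function in a full neighbourhood of the point and does not vanish there, then the boundary is analytic near that point.

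\begin{proof}[Proof of $ii)$]
\textbf{Step 1: the domain.} Let $\be$ be the first coordinate vector. Set $h(s)=e^{-1/(1-s)}$ for $s<1$, $h(1)=0$, and for small $\eta>0$
\[
\Omb:=\{t\bt;\ \bt\in\Sph,\ 0\le t<R+\eta\,h(\bt\cdot\be)\}.
\]
This domain is smooth and convex. Its boundary touches $\partial B_R$ only at $R\be$, and to infinite order, so it is not analytic there.

For $B_R$ and $n=1$, separation of variables shows that the TEs are given by $J_{l+d/2}(kR)=0$, $l\ge0$. The first one is simple, and $\Delta w_0$ is a multiple of $|\bx|^{1-d/2}J_{d/2-1}(k|\bx|)$, which does not vanish on $\partial B_R$. Pull back the problem from $\Omb$ to $B_R$ by diffeomorphisms tending to the identity in $\mathscr C^\infty$ as $\eta\to0$. The two quadratic forms converge in norm on $\mH^2_0(B_R)$. Hence $\lambda:=\lambda_0(1)$ remains simple, and a real eigenfunction $w$ with $\|\nabla w\|=1$ converges in $\mH^2$, then in $\mathscr C^\infty$ by elliptic regularity. For small $\eta$, the function $u:=\Delta w$ therefore satisfies $u(R\be)\ne0$ and is invariant under the orthogonal maps fixing $\be$. Since $\Delta u+\lambda u=0$, in $B_R$ we have
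\begin{equation}\label{Series}
u(t\bt)=\sum_{l\ge0}b_l\,E_l(t^2)\,(t/R)^l\,p_l(\bt\cdot\be),\qquad E_l(s):=\sum_{i\ge0}\frac{\Gamma(l+d/2)\,(-\lambda s/4)^i}{i!\,\Gamma(l+d/2+i)}.
\end{equation}
Here $p_l$ is the Chebyshev ($d=2$) or Legendre ($d=3$) polynomial, and $E_l\to1$ locally uniformly in $\mathbb C$ as $l\to+\infty$. For large $l$ one reads $b_l$ from the trace of $u$ on $\partial B_R$, and for the remaining $l$ from its trace on a small sphere. The convergence of $u$ in $\mathscr C^\infty(\overline{B_R})$ to a non zero radial function thus allows us to fix $\eta$ such that
\begin{equation}\label{Dominant}
\sum_{l\ge1}|b_l|<|b_0|.
\end{equation}
In view of $i)$, it suffices to derive a contradiction from the assumption that, for some $\kappa\in(0;r/R)$,
\begin{equation}\label{Hyp}
\omega_0(\delta)\le\kappa^{\ell(\delta)}\qquad\mbox{for all small }\delta.
\end{equation}
\textbf{Step 2: two indices with close farfields.} Let $\cR_\beta$ be the rotation of angle $\beta$ in the plane $(x_1,x_2)$, and let now $L$ be any large integer. Take a real $q$ such that
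\begin{equation}\label{Admissible}
|q|\le1,\qquad q=0\mbox{ outside }B_r,\qquad q\circ\cR_{\pi/L}=-q.
\end{equation}
For $|t|\le t_0$, with $t_0$ small and independent of $q$, the indices $1\pm tq$ belong to $\mathscr N$. They are exchanged by $\cR_{\pi/L}$, so $D:=F_{1+tq}-F_{1-tq}$ anticommutes with $g\mapsto g\circ\cR_{\pi/L}$. On $\mathcal Y_l$, the eigenvalues of this unitary map have the form $e^{ij\pi/L}$ with $|j|\le l$. Thus $\Pi_lD\Pi_{l'}=0$ when $l+l'<L$. From (\ref{Sigma}) and (\ref{Blocks}), for all $k\in[k_-;k_+]$,
\[
\|D\|\le C\sum_{l+l'\ge L}\sigma_l(r)\sigma_{l'}(r)\le\frac{C_2^L}{L!}=:\delta_L,\qquad\mbox{and}\qquad\ell(\delta_L)/L\to1.
\]
By (\ref{Hyp}), the function $\varphi(t):=\lambda_0(1+tq)-\lambda_0(1-tq)$ is bounded by $\kappa^{\ell(\delta_L)}$ on $[-t_0;t_0]$.

The form $((1+tq)^{-1}\Delta\cdot,\Delta\cdot)$ is holomorphic in $t$ with bounds independent of $q$, and $\lambda$ is simple. After reducing $t_0$, analytic perturbation theory \cite[Chapter VII]{Kato} shows that $\varphi$ is holomorphic and bounded in $|t|<2t_0$, uniformly in $q$, with $\varphi'(0)=-2\int qu^2\,d\bx$. By \textbf{(a)}, every sequence $(q_L)$ satisfying (\ref{Admissible}) verifies
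\begin{equation}\label{Moments}
\limsup_{L\to+\infty}\Big|\int_{B_r}q_Lu^2\,d\bx\Big|^{1/L}\le\kappa.
\end{equation}
Define $W_L(\bx):=\frac1{2\pi}\int_0^{2\pi}u(\cR_\beta\bx)^2e^{-iL\beta}d\beta$. Let $\chi_L=\overline{W_L}/|W_L|$ at the points of $B_r$ where $W_L\ne0$, and $\chi_L=0$ elsewhere. Since $\chi_L\circ\cR_\beta=e^{-iL\beta}\chi_L$, its real and imaginary parts satisfy (\ref{Admissible}), and $\int\chi_Lu^2\,d\bx=\|W_L\|_{\mL^1(B_r)}$. From (\ref{Moments}) and \textbf{(a)} we obtain
\begin{equation}\label{Decay}
\limsup_{L\to+\infty}\|W_L\|^{1/L}_{\mL^\infty(B_r)}\le\kappa.
\end{equation}
\textbf{Step 3: analytic continuation of $u$.} We have $p_l(\cos\beta)=\sum_{j=0}^la_{l,j}e^{i(2j-l)\beta}$ with $a_{l,j}\ge0$, $\sum_ja_{l,j}=1$ and $a_{l,l}\ge1/(2l+1)$. This is clear for $d=2$, and for $d=3$ one has $a_{l,j}=4^{-l}\binom{2j}{j}\binom{2l-2j}{l-j}$. By (\ref{Dominant}), the function
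\[
U(\zeta,\zeta'):=\sum_{l\ge0}b_lE_l(R^2\zeta\zeta')\sum_{j=0}^la_{l,j}\,\zeta^j\zeta'^{\,l-j}
\]
is holomorphic in the unit bidisc and continuous on its closure. Moreover $U(\zeta,\overline\zeta)$ is the value of $u$ at the point $x_1+ix_2=R\zeta$ of the plane $(x_1,x_2)$. The functions
\[
f_L(s):=\frac1{2\pi}\int_0^{2\pi}U(e^{i\beta},se^{-i\beta})^2e^{-iL\beta}\,d\beta
\]
are holomorphic and uniformly bounded in the unit disc. Expanding $U^2$ in power series, we see that $W_L(Rt\be)=t^Lf_L(t^2)$ for $t\in(0;1)$. Pick $t_1\in(\kappa;r/R)$. By (\ref{Decay}), $f_L$ tends to zero exponentially fast, uniformly on $[t_1^2;(r/R)^2]$. The two constants theorem, applied in the disc slit along this segment, shows that $f_L(0)$ decays exponentially too.

The $f_L(0)$ are the Taylor coefficients of $U(\cdot,0)^2$, so this function extends holomorphically to a disc of radius larger than one. By (\ref{Dominant}), $U(\zeta,0)=\sum_lb_la_{l,l}\zeta^l$ does not vanish for $|\zeta|\le1$. Taking the square root, we find that $U(\cdot,0)$ also extends to a disc of radius larger than one. Hence $(b_l)$ decays exponentially, and (\ref{Series}) extends $u$ as a solution of the Helmholtz equation to a neighbourhood of $\overline{B_R}$. Since $u=\Delta w$ and $u(R\be)\ne0$, \textbf{(b)} implies that $\partial\Omb$ is analytic near $R\be$. This is the desired contradiction.
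\end{proof}

\section{Other artificial backgrounds and determination of the index}

We return to the general assumptions of Section \ref{SecSetting}. If the background has a real index $\rho\in\mL^\infty(\Omb)$ instead of zero, Problem (\ref{PbITP}) becomes
\begin{equation}\label{PbRho}
\begin{array}{|rcll}
\Delta w+k^2n(w+v)&=&k^2\rho v&\mbox{ in }\Omb\\
-\Delta v&=&k^2\rho v&\mbox{ in }\Omb,
\end{array}
\end{equation}
with $(w,v)\in\mH^2_0(\Omb)\times\mL^2(\Omb)$. Let $\sigma(n,\rho)$ be the set of its eigenvalues $k^2>0$.

Theorem \ref{ThmMain} remains true for (\ref{PbRho}), with $\cB=\cH^*\cH$, provided that $n-\rho$ or $\rho-n$ has a positive lower bound in $\Omb$. Indeed, (\ref{Facto}) holds with $S_0n$ replaced by $S'(n-\rho)$, where $S'=(\Id-k^2(\rho-1)\cG)^{-1}$, and $S'^*$ maps $\mX$ onto $\mX_\rho$. The proofs are then unchanged. This covers the classical TEs ($\rho=1$), including the non scattering wavenumbers. We now show that a small part of these spectra determines $n$.

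\begin{theorem}\label{ThmUniq}
Let $n_1$, $n_2$ be two indices as in Section \ref{SecSetting}. Let $\mathcal O\subset\Omb$ be a non empty open set, $\eta>0$, and $\Lambda$ an open interval containing some $\lambda_p(n_1)$. Assume that
\[
\sigma(n_1,\rho)\cap\Lambda=\sigma(n_2,\rho)\cap\Lambda
\]
for all $\rho$ such that $0\le\rho\le\eta$ and $\rho=0$ in $\Omb\setminus\mathcal O$. Then $n_1=n_2$.
\end{theorem}
\begin{proof}
\textbf{Step 1: an operator with positive kernel.} Taking $\rho=0$, we see that the two indices have a common TE $\lambda_*\in\Lambda$. Let $\lambda>\lambda_*$ be close to $\lambda_*$ and let $n$ be one of the indices. For $f\in\mL^2(\Omb)$, consider
\begin{equation}\label{PbSource}
\Delta w+\lambda n(w+v)=f,\qquad-\Delta v=f,\qquad(w,v)\in\mH^2_0(\Omb)\times\mL^2(\Omb).
\end{equation}
Eliminate $v$ with the first equation, write $w=\sum a_pw_p$, and test the second one with $w_p$. This gives $(1-\lambda/\lambda_p)a_p=(f,h_p)$, where $h_p:=n^{-1}\Delta w_p+\lambda w_p=-\lambda_pv_p+(\lambda-\lambda_p)w_p$. Thus (\ref{PbSource}) has a unique solution, and
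\[
Kf:=\lambda v=n^{-1}f+\sum_{p\ge0}\frac{\lambda_p}{\lambda-\lambda_p}(f,h_p)h_p
\]
defines a real, bounded, self-adjoint operator. We have $\lambda\in\sigma(n,\rho)$ if and only if $f=\rho Kf$ for some $f\ne0$. Denoting by $\cG_0$ the Newtonian potential, we can write
\[
K=\frac{\lambda_*^3}{\lambda-\lambda_*}\sum_{\lambda_p=\lambda_*}(\cdot,v_p)v_p+\lambda\cG_0+K_{\mathrm{reg}},
\]
where $K_{\mathrm{reg}}$ is self-adjoint and stays bounded as $\lambda\to\lambda_*$. Its range lies in $\mX_0$ because $-\Delta Kf=\lambda f$. Point evaluations being locally uniformly bounded on $\mX_0$, $K_{\mathrm{reg}}$ has a kernel which is harmonic in each variable and locally bounded, uniformly in $\lambda$. The kernel of $\cG_0$ is bounded from below.

By analyticity, there is a point of $\mathcal O$ at which $\sum_{\lambda_p=\lambda_*}v_p^2>0$ for both indices. We can therefore fix a small ball $B\Subset\mathcal O$ around it, and then $\lambda\in\Lambda$, such that the kernels of the two operators $K_1$, $K_2$ are at least $2/(\eta|B|)$ on $B\times B$.\\[4pt]
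\textbf{Step 2: $K_1=K_2$.} Take $f$ with $1\le f\le2$ in $B$ and $f=0$ elsewhere. Set $\rho=f/K_1f$ in $B$ and $\rho=0$ elsewhere, so that $0<c\le\rho\le\eta$ in $B$. The operators $A_i=\sqrt\rho\,K_i\sqrt\rho$ are compact and self-adjoint on $\mL^2(B)$, with positive kernels. The positive function $\psi=f/\sqrt\rho$ satisfies $A_1\psi=\psi$, so $\|A_1\|=1$ by the Schur test.

If $(K_2f,f)>(K_1f,f)=\|\psi\|^2$, then $A_2$ has an eigenvalue $\tau>1$. This means that $\lambda\in\sigma(n_2,\rho/\tau)$. By assumption $\lambda\in\sigma(n_1,\rho/\tau)$, so $\tau$ is an eigenvalue of $A_1$, which is impossible. Exchanging the indices, we get $(K_1f,f)=(K_2f,f)$. This holds on a set with non empty interior in the real space $\mL^\infty(B)$, so the kernel of $K_1-K_2$ vanishes on $B\times B$. Being harmonic in each variable, it vanishes on $\Omb\times\Omb$.\\[4pt]
\textbf{Step 3: conclusion.} Let $u_1$ be an $\mH^1$ solution of $\Delta u_1+\lambda n_1u_1=0$ in a ball containing $\overline{\Omb}$, and set $f=\lambda n_1u_1$ in $\Omb$. The solution of (\ref{PbSource}) for $n_1$ is $(0,u_1)$. By Step 2, the solution for $n_2$ has the form $(w,u_1)$. Extending $w$ by zero, we find that $u_2=u_1+w$ solves $\Delta u_2+\lambda n_2u_2=0$ in the ball and has the same Cauchy data as $u_1$. By symmetry, the two equations have the same set of Cauchy data. This set determines a bounded potential, by \cite{SyUh87,NaSU88} for $d=3$ and \cite{Bukh08,BlIY15} for $d=2$. Hence $n_1=n_2$.
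\end{proof}

\noindent Three questions are not settled here. When the inclusion reaches $\partial\Omb$, Theorem \ref{ThmMain} applies but we give no rate. Theorem \ref{ThmOpt} shows that our rate is optimal over the backgrounds containing $B_R$, but it does not give the best rate for each particular one, such as the ball itself. Finally, Theorem \ref{ThmUniq} does not cover the other family considered in \cite{AuCH18}, made of obstacles with a constant Robin parameter.

\end{document}
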